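\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Band surgery on near-symplectic zero-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Perutz's theorem that the zero-circles of a near-symplectic form can be split or merged by a cobordism which is supported in a ball and has a single critical point. The cobordism is given by two formulae, each checked by estimating a Pfaffian. No Moser argument, contact geometry or singular pencil is involved.
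\end{abstract}
\maketitle

\section{Statement of results}

This note concerns closed two-forms which fail to be symplectic only along curves, in the sense of \cite{ADK,Per}. Recall that on an oriented four-manifold $X$ the wedge product gives $\Lambda^2T_p^*X$ a quadratic form of signature $(3,3)$, up to positive scale.

\begin{Defn}
A closed two-form $\omega$ on $X$ is \emph{near-symplectic} if $\omega\wedge\omega>0$ wherever $\omega\neq0$, and if at each zero $p$ the image of the intrinsic gradient $\nabla\omega\colon T_pX\to\Lambda^2T_p^*X$ is a positive-definite three-plane.
\end{Defn}

The last requirement is the `rank 3' condition, as it is spelt out in \cite[Section 1]{Per}. It makes the zero-set a $1$-manifold. Indeed, near $p$, the self-dual part $\omega^+$ defined by this three-plane vanishes transversely, and where it vanishes we have $\omega\wedge\omega\leq0$, hence $\omega=0$.

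\begin{Defn}
A smooth path $\{\omega_s\}_{s\in[0,1]}$ of closed two-forms is a \emph{near-symplectic cobordism} if it satisfies the same two conditions, the gradient now being taken on $[0,1]\times X$. Its zeros form the \emph{zero-surface}, and its \emph{critical points} are those of the function $s$ on that surface.
\end{Defn}

Our purpose is to give a direct proof of the following result of Perutz \cite[Theorem 1.4]{Per}.

\begin{Thm}\label{main}
Let $\omega_0$ be a near-symplectic form on a connected, oriented four-manifold $X$, and let its zero-set have $n\geq1$ components. There is a near-symplectic cobordism from $\omega_0$ to a near-symplectic form $\omega_1$ which is constant outside a ball and has exactly one critical point, non-degenerate and of index $1$. The zero-set of $\omega_1$ can be made to have
\begin{enumerate}
\item $n+1$ components; or
\item $n-1$ components, if $n\geq2$ and at least one of the original components is a circle.
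\end{enumerate}
\end{Thm}

\begin{Rk}
The proviso about a circle is automatic when $X$ is closed, and is tacit in \cite{Per}, where the components are treated as circles. It cannot be dropped: a union of $n$ properly embedded lines has $2n$ ends, so no change inside a compact set can leave fewer than $n$ components.
\end{Rk}

The assertion that the number of circles can be changed goes back to unpublished work of Luttinger and Simpson; see \cite{LS,Ta1}. We know of three published proofs. Perutz standardises the form near two zero-arcs by Honda's singular version of Moser's argument \cite{Hon}, and along a path between them by a second Moser argument. He then inserts a model cobordism, which he localises using Gray's stability theorem. Taubes \cite{Ta3} removes a ball and reglues it by means of Eliashberg's classification of overtwisted contact structures; this merges circles but does not produce a cobordism. Lekili \cite[Theorem 6.1]{Lek} obtains cobordisms from moves on a singular pencil adapted to the form, and so depends on the existence theory for such pencils \cite{ADK}.

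Here the form is never standardised. We choose a band $\Sigma=\{x=y=0\}$, with coordinates $(t,z)$, which crosses the zero-set twice and along which the form equals $f\,dt\wedge dz+f\,dx\wedge dy$. We then make three exact, compactly supported changes.
\begin{itemize}
\item We add a large multiple of a closed form $\zeta$ which vanishes along $\Sigma$ and is symplectic elsewhere.
\item We shrink the normal term $f\,dx\wedge dy$ almost to nothing.
\item We change $f$, so that its zero-set passes through a saddle.
\end{itemize}
The second step is what makes the third easy. Adding a multiple of $dt\wedge dz$ to $\zeta$ does not affect its square, so once the normal term is negligible the tangential one may be altered freely.

Several ingredients are borrowed. The form $\zeta$, and the idea of perturbing it so that it vanishes along a prescribed plane curve, are due to Luttinger and Simpson, as reported in \cite{Per}. The plan of applying this idea along a framed path between two zero-arcs is Perutz's. The linear algebra in Section \ref{gradient} is known from \cite{Hon,Ta2}. Adding a large degenerate form recalls Thurston's construction \cite{Thu}. The logarithmic cut-off and the thin corrugation in Section \ref{deformations} are standard devices in the theory of the $h$-principle \cite{BH,Gro}. Apart from textbook facts, everything we use is proved below.

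\section{Local near-symplectic geometry}

\subsection{Pfaffians}
Take oriented coordinates $(t,x,y,z)$ on $\R^4$, with volume form $\vol$, and put $r=(x^2+y^2)^{1/2}$. Define the Pfaffian of a two-form by $\theta\wedge\theta=2\Pf(\theta)\,\vol$. Call a two-form \emph{mixed} if its $dt\wedge dz$ and $dx\wedge dy$ coefficients are zero. For mixed $M$,
\begin{equation}\label{split}
\Pf(A\,dt\wedge dz+B\,dx\wedge dy+M)=AB+\Pf(M).
\end{equation}
The self-dual forms
\begin{gather*}
\beta_1=dt\wedge dx+dy\wedge dz,\qquad \beta_2=dt\wedge dy+dz\wedge dx,\\
\beta_3=dt\wedge dz+dx\wedge dy
\end{gather*}
satisfy $\beta_i\wedge\beta_j=2\delta_{ij}\vol$. Set
\begin{gather*}
\mu=\tfrac12(x\,dy-y\,dx),\qquad \lambda=\tfrac12(y^2-x^2)\,dt+xy\,dz,\\
\zeta=d\lambda=x\beta_1-y\beta_2.
\end{gather*}
Thus $\zeta$ is closed and mixed, and $\Pf(\zeta)=r^2$.

We shall recognise cobordisms by the following test.

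\begin{Lem}\label{test}
Let $\theta_s$ be a path of closed two-forms on a region in $\R^4$, and $F(s,t,x,y,z)$ a function such that $dx,dy,dF$ are independent along $V=\{x=y=F=0\}$. Suppose that the path vanishes on $V$ and that
\[ \Pf(\theta_s)\geq c\,(F^2+r^2) \]
for a constant $c>0$. Then it is a near-symplectic cobordism with zero-surface $V$, and $\theta_s$ is near-symplectic unless $s$ is a critical value.
\end{Lem}

\begin{proof}
At a point of $V$ we have $\nabla_v\theta=0$ for $v$ tangent to $V$, and
\[ \Pf(\nabla_v\theta)\geq c\,\big(dF(v)^2+dx(v)^2+dy(v)^2\big) \]
for all $v$. So the image of $\nabla\theta$ is a positive-definite three-plane. At a non-critical point, the vectors with $ds(v)=0$ already give the whole image.
\end{proof}

\subsection{The gradient at a zero}\label{gradient}
From now on $\omega$ is a near-symplectic form on the connected manifold $X$, and $Z$ is its zero-set.

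\begin{Lem}\label{linear}
Given $p\in Z$ and a choice of sign, there are oriented linear coordinates on $T_pX$ in which the linearisation of $\omega$ is
\[ a\,x\beta_1-b\,y\beta_2\pm2z\beta_3,\qquad a,b>0. \]
\end{Lem}

\begin{proof}
Every positive-definite three-plane in $\Lambda^2T_p^*X$ is the space of self-dual forms of some inner product \cite[Section 1.1]{DK}. Apply this to the image of $\nabla\omega$, and take oriented orthonormal coordinates $(t,x_1,x_2,x_3)$ with $\partial_t\in T_pZ$. The linearisation is $L=\sum S_{ij}x_j\beta_i$, with $S$ invertible. Since
\[ 0=dL=(\tr S)\,dx_1\wedge dx_2\wedge dx_3+\sum S_{ij}\,dt\wedge dx_i\wedge dx_j, \]
the matrix $S$ is symmetric and trace-free. Multiplying all four basis vectors by $\kappa\in\R\setminus\{0\}$ preserves the orientation and multiplies $S$ by $\kappa^3$, so we can make the middle eigenvalue $\pm2$. The largest eigenvalue is positive and the smallest is negative. A rotation of the $x_i$ rotates the $\beta_i$ in the same way, and a suitable one makes $S=\mathrm{diag}(a,-b,\pm2)$.
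\end{proof}

For $0\neq e\in T_pZ$, consider the quadratic form $v\mapsto(\nabla_v\omega)(e,v)$ on $T_pX/T_pZ$. When $e=\partial_t$ it is $ax^2-by^2\pm2z^2$. It is therefore non-degenerate and indefinite, and it changes sign with $e$. We \emph{orient} $Z$ by the vectors $e$ for which it has two positive eigenvalues. In Lemma \ref{linear}, the positive direction is $\pm\partial_t$.

\subsection{Coordinates along a band}
Put
\[ f=z^2-1,\qquad D=(f^2+r^2)^{1/2}, \]
and, for $\tau,\rho\in(0,1)$,
\[ Q=\{|t|\leq\tau,\ |z|\leq4,\ r\leq\rho\},\qquad \Sigma=Q\cap\{r=0\}. \]

\begin{Lem}\label{band}
Let $p_+,p_-$ be distinct points of $Z$. There is an oriented chart on $X$, containing such a box $Q$, in which $p_\pm=(0,0,0,\pm1)$ and the following hold on $Q$.
\begin{enumerate}
\item[(a)] $Z\cap Q=\{D=0\}$, and the segment through $p_\pm$ is oriented by $\pm\partial_t$.
\item[(b)] $\omega=f\,dt\wedge dz+d(f\mu+\nu)$, where $\nu=O(r^2)$ and $d\nu=O(r)$.
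\item[(c)] There are $c,C>0$ such that $\Pf(\omega+k\zeta)\geq(c-Ckr)D^2$ for all $k\geq0$.
\end{enumerate}
\end{Lem}

\begin{proof}
{\bf 1.} At $p_\pm$ take the frame $(e_t,e_x,e_y,e_z)$ given by Lemma \ref{linear} with the sign $\pm$. By general position there is an embedded arc $\gamma(z)$, $|z|\leq5$, which meets $Z$ only at $\gamma(\pm1)=p_\pm$ and has velocity $e_z$ there. The section $\omega$ of $\Lambda^2T^*X$ has simple zeros along $\gamma$ at $z=\pm1$, so along $\gamma$ we can write $\omega=f\sigma$ with $\sigma$ smooth. Since $f'(\pm1)=\pm2$, we have $\sigma(p_\pm)=\beta_3$ in the chosen frames. Hence $\sigma\wedge\sigma>0$ all along $\gamma$.

Choose a vector field $T$ along $\gamma$ with $\sigma(T,\gamma')=1$ and $T(p_\pm)=e_t$; these are convex conditions. Extend $T$ to a compactly supported vector field on $X$ tangent to $Z$. Flowing $\gamma$ along it for small times $t$ sweeps out an embedded strip, with coordinates $(t,z)$, which meets $Z$ exactly where $z=\pm1$. Again $\omega=f\sigma$ along the strip, for a smooth section $\sigma$ of $\Lambda^2T^*X$. If the strip is narrow then $\sigma\wedge\sigma>0$ and $\sigma(\partial_t,\partial_z)>0$. Replacing $t$ by $\int_0^t\sigma(\partial_t,\partial_z)\,dt$ makes $\sigma(\partial_t,\partial_z)=1$, without changing the coordinate frame along $\gamma$.

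The $\sigma$-orthogonal complement of the strip is a symplectic plane bundle over a disc, so it has a frame $(v_1,v_2)$ with $\sigma(v_1,v_2)=1$. As $\mathrm{SL}_2(\R)$ is connected, we may take this frame to be $(e_x,e_y)$ at both $p_+$ and $p_-$. Using any metric, define the chart near the strip by
\[ (t,x,y,z)\mapsto\exp_{(t,z)}(xv_1+yv_2). \]
The coordinate frames at $p_\pm$ are the chosen ones, which gives (a) for small $\tau$ and $\rho$. Moreover $\omega=f\beta_3$ at every point of $\Sigma$.

{\bf 2.} The closed form $\omega'=\omega-f\,dt\wedge dz-d(f\mu)$ vanishes at every point of $\Sigma$, so it is $O(r)$. Let $H_v$ be the map which multiplies $(x,y)$ by $v$. The Poincar\'e lemma gives the primitive
\[ \nu=\int_0^1H_v^*\big(\iota(x\partial_x+y\partial_y)\,\omega'\big)\,\frac{dv}{v}=O(r^2), \]
which proves (b).

{\bf 3.} Write $\omega\wedge\zeta=q\,\vol$, so that $\Pf(\omega+k\zeta)=\Pf(\omega)+kq+k^2r^2$. The function $\Pf(\omega)$ is positive off $Z$, and its Hessian $v\mapsto2\Pf(\nabla_v\omega)$ is positive-definite normal to $Z$. By compactness, $\Pf(\omega)\geq cD^2$ on $Q$.

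Now write $\omega=f\beta_3+x\xi_1+y\xi_2$, with smooth two-forms $\xi_i$; at $p_\pm$ we have $\xi_1=a\beta_1$ and $\xi_2=-b\beta_2$. Since $\beta_3\wedge\zeta=0$, the function $q$ is a quadratic form in $(x,y)$ with smooth coefficients, and at $p_\pm$ this quadratic form is $2ax^2+2by^2$. So $q\geq0$ near $p_\pm$. After decreasing $\tau$, we have $q\geq0$ on a neighbourhood of $Z\cap Q$. On the rest of $Q$, the function $D$ is bounded away from zero and $q=O(r)$. Hence $q\geq-CrD^2$ on $Q$, and (c) follows.
\end{proof}

\section{Two deformations}\label{deformations}

We work in the box just constructed. Fix a smooth, non-increasing function $\phi\colon\R\to[0,1]$, equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac12,\infty)$. Fix also a cut-off function $\psi(t,z)\in[0,1]$, supported in the interior of $\Sigma$ and equal to $1$ near $\{t=0,\ |z|\leq3\}$. For $0<R<\rho$, put
\[ Q_R=\{(t,z)\in\supp\psi,\ r\leq R\}. \]
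When we concatenate paths, we first make them stationary near the junction. The forms there will be near-symplectic, so this creates no critical points.

\subsection{Adding a multiple of $\zeta$}

\begin{Lem}\label{add}
For every $K>0$, the form $\omega$ can be deformed to one which equals $\omega+K\zeta$ near $Q_R$, for some $R>0$. The deformation is through near-symplectic forms with zero-set $Z$, and has compact support in the interior of $Q$.
\end{Lem}

\begin{proof}
Take a cut-off function $\psi_0(t,z)\in[0,1]$, supported in the interior of $\Sigma$ and equal to $1$ near $\supp\psi$. For small $\eta>0$ put $\chi=\psi_0\,\phi(r^\eta)$, and consider
\begin{equation}\label{first}
\omega+k\,d(\chi\lambda)=(\omega+k\chi\zeta)+k\,d\chi\wedge\lambda,\qquad 0\leq k\leq K.
\end{equation}
Let $\eta\to0$, with $K$ fixed. On $\supp\chi$ we have $r\leq2^{-1/\eta}=o(1)$. There, the bracketed form is $O(D)$, and its Pfaffian is at least $(c-o(1))D^2$ by Lemma \ref{band}(c). Since $\lambda=O(r^2)$ and $r\partial_r\chi=O(\eta)$, the last term is $O(r^2+\eta r)=o(1)D$.

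Thus, for small $\eta$, all the forms (\ref{first}) have Pfaffian at least $\frac c2D^2$ and vanish where $D=0$. Lemma \ref{test} applies, with $F=f$. Any $R<4^{-1/\eta}$ will do.
\end{proof}

\subsection{The saddle}
We have no control over the radius $R$ in Lemma \ref{add}. The point of the next lemma is that one value of $K$ serves for all radii.

\begin{Lem}\label{saddle}
There is a $K>0$ such that, for every $R\in(0,\rho)$, the form $\omega+K\zeta$ is the start of a near-symplectic cobordism on $Q$ with the following properties. It is constant outside $Q_R$. It has exactly one critical point, which is interior, non-degenerate and of index $1$. Its final zero-set consists of two arcs, one in $\{t>0\}$ and one in $\{t<0\}$.
\end{Lem}

\begin{proof}
{\bf 1.} \emph{The path.} Fix a smooth, compactly supported $u\colon\R\to[-1,2]$ such that
\[ u(t)=2-t^2\ \text{ for }|t|\leq1,\qquad u(t)<1\ \text{ for }|t|>1,\qquad \int_\R u=0, \]
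and let $U$ be its compactly supported primitive. For small $\delta,\epsilon>0$, and parameters $m\in[0,1-\epsilon]$ and $s\in[0,1]$, put
\begin{gather*}
w=1-m\,\psi\,\phi(r/R),\qquad g=s\,\delta\,U(t/\delta)\,\phi(z^2/16)\,\phi(4r/R),\\
F=f+\partial_tg,
\end{gather*}
and define the closed form
\begin{equation}\label{second}
\theta=K\zeta+f\,dt\wedge dz+d(g\,dz)+d\big(w\,(F\mu+\nu)\big).
\end{equation}
When $m=s=0$ this is $\omega+K\zeta$, by Lemma \ref{band}(b). Our path has two legs. On the first, $s=0$ and $m$ increases to $1-\epsilon$. On the second, $m=1-\epsilon$ and $s$ increases to $1$.

Write $d_\Sigma$ for the differential in the variables $(t,z)$. Given $R$, choose $\delta$ so small that, for all $s$,
\begin{equation}\label{delta}
\psi=1\text{ near }\supp g,\qquad |\partial_rg|\leq r.
\end{equation}
Then choose $\epsilon$ so small that, for all $s$,
\begin{equation}\label{epsilon}
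\epsilon\,|d_\Sigma\partial_tg|\leq1,\qquad \epsilon\,|\partial_r\partial_tg|\leq r.
\end{equation}
The bounds by $r$ can be met because $g$ is independent of $r$ for $r\leq R/16$. The path is now constant outside $Q_R$. On the first leg $g=0$, and on the second $w=\epsilon$ near $\supp g$.

{\bf 2.} \emph{The estimate.} In this step all constants, including those implicit in $O(\cdot)$, are independent of $K,R,\delta,\epsilon,m$ and $s$. Put $W=w+\frac12r\,\partial_rw$. Since $\phi'\leq0$ and $v\phi'(v)$ is bounded, we have
\[ \epsilon\leq w\leq W=O(1),\qquad d_\Sigma w=O(1),\qquad F=O(1). \]
We expand the terms of (\ref{second}), using $dr\wedge\mu=\frac12r\,dx\wedge dy$:
\begin{align*}
f\,dt\wedge dz+d(g\,dz)&=F\,dt\wedge dz+\partial_rg\,dr\wedge dz,\\
d(wF\mu)&=\big(WF+\tfrac12\epsilon r\,\partial_r\partial_tg\big)\,dx\wedge dy+d_\Sigma(wf+\epsilon\,\partial_tg)\wedge\mu,\\
d(w\nu)&=\big(w\,d\nu+\partial_rw\,dr\wedge\nu\big)+d_\Sigma w\wedge\nu.
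\end{align*}
In each line the final term has no $dx\wedge dy$ component, and it is $O(r)$ by (\ref{delta}), (\ref{epsilon}) and Lemma \ref{band}(b) respectively. The coefficient of $dx\wedge dy$ in the second line is $WF+O(r^2)$, by (\ref{epsilon}). The bracket in the third line is $O(wr+r^2\partial_rw)=O(Wr)$. Therefore
\[ \theta=A\,dt\wedge dz+B\,dx\wedge dy+K\zeta+M, \]
where $M$ is mixed and
\[ A=F+O(r),\qquad B=W\big(F+O(r)\big)+O(r^2),\qquad M=O(r). \]
It follows that, for some constant $C_0$,
\begin{gather*}
AB=W\big(F^2+O(|F|r)\big)+O(r^2)\geq\tfrac12WF^2-C_0r^2,\\
\Pf(K\zeta+M)\geq(K^2-C_0K-C_0)\,r^2.
\end{gather*}
Fix $K$ with $K^2-C_0K-2C_0\geq1$; this choice does not depend on $R$. By (\ref{split}),
\begin{equation}\label{positive}
\Pf(\theta)\geq\tfrac12\epsilon F^2+r^2.
\end{equation}
On $\Sigma$ we have $\theta=F\,(dt\wedge dz+w\,dx\wedge dy)$, so $\theta$ vanishes precisely where $r=F=0$.

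{\bf 3.} \emph{The zeros.} On the first leg $F=f$, and the zero-set does not move. On the second, the restriction of $F$ to $\Sigma$ is at least $2$ where $|z|\geq2$, and where $|z|\leq2$ it is
\[ F=z^2-1+s\,u(t/\delta). \]
Suppose that $F=\partial_zF=\partial_tF=0$. The first two equations give $z=0$ and $s\,u(t/\delta)=1$. Hence $u(t/\delta)\geq1$, so that $|t|\leq\delta$. The third equation then gives $t=0$, and so $s=\frac12$. At this point $\partial_sF=2\neq0$. By (\ref{positive}) and Lemma \ref{test}, the path is a near-symplectic cobordism, and this is its only critical point. Near it the zero-surface is the graph
\[ s=\frac{1-z^2}{2-t^2/\delta^2}=\frac12+\frac{t^2}{4\delta^2}-\frac{z^2}{2}+\text{(terms of order four)}, \]
so the critical point is non-degenerate, of index $1$. When $s=1$ the zero-set is the curve $z^2=1-u(t/\delta)$ in $\Sigma$. The right-hand side has the sign of $|t|-\delta$, so this curve consists of one arc in $\{t\geq\delta\}$ and one in $\{t\leq-\delta\}$.
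\end{proof}

\section{Proof of Theorem \ref{main}}

Take $\omega=\omega_0$. For (1), choose distinct points $p_\pm$ on one component of $Z$. For (2), choose them on different components, one of which is a circle. Let $Q$ be the box given by Lemma \ref{band}, and $K$ the constant given by Lemma \ref{saddle}.

By Lemma \ref{add} we can deform $\omega$, without moving its zeros, until it equals $\omega+K\zeta$ near some $Q_R$. We continue with the cobordism of Lemma \ref{saddle} for this $R$, leaving the form unchanged outside $Q_R$. The result is a near-symplectic cobordism on $X$, ending at a near-symplectic form, with exactly one critical point, non-degenerate and of index $1$. It is constant outside a compact subset of the interior of the convex box $Q$, and hence outside a smoothly embedded ball.

It remains to count components. By Lemma \ref{band}(a), the two segments of $Z\cap Q$ cross the box in opposite directions. Each of the two new arcs has both its ends on one of the faces $t=\pm\tau$. It therefore joins the point where one old segment enters $Q$ to the point where the other leaves.

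In case (1), a piece of the chosen component running from the exit of one segment to the entry of the other closes up into a circle, and the remainder is joined into a single component. This gives $n+1$ components. In case (2), the circle is cut open and spliced into the other chosen component, which leaves $n-1$. \qed

\end{document}
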